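\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\dbar}{\overline\partial}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Lb}{\overline{L}}
\newcommand{\Av}{\mathcal{A}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\arsinh}{arsinh}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Hearing strict pseudoconvexity]
{Hearing strict pseudoconvexity in $\C^2$ with the Kohn Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Kac~\cite{Kac66} asked how much of the shape of a plane domain can be
recovered from its Dirichlet eigenvalues. Fu~\cite{Fu05} posed the same
problem for the $\dbar$-Neumann and Kohn Laplacians of a domain in
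$\C^n$, and proved that the Kohn Laplacian hears pseudoconvexity. He
later proved that in $\C^2$ the $\dbar$-Neumann Laplacian hears finite
type~\cite{Fu08}. The remaining basic condition on the Levi form is
strict pseudoconvexity. We show that in $\C^2$ it can also be heard.

Let $\square_b$ be the Kohn Laplacian of the Euclidean metric on
$(0,1)$-forms on $b\Omega$. As in \cite{Fu05}, we restrict it to the
orthogonal complement of its kernel. Put
$Z(t)=\Tr e^{-t\square_b}\in(0,\infty]$.

\begin{theorem}\label{main}
Let $\Omega$ be a bounded domain in $\C^2$ with connected $C^\infty$
boundary. Then $\Omega$ is strictly pseudoconvex if and only if there
is a constant $a$ such that
\begin{equation}\label{criterion}
Z(t)=a\,t^{-2}+o(t^{-3/2}),\qquad t\to0^+ .
\end{equation}
In particular, if two such domains have isospectral Kohn Laplacians and
one of them is strictly pseudoconvex, then so is the other.
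\end{theorem}

Neither pseudoconvexity nor finite type is assumed, and there is no
hypothesis on the zero set of the Levi form. The criteria of
\cite{Fu05,Fu08}, and that of Fu, Laurent-Thi\'ebaut, and
Shaw~\cite{FLS17} for domains with holes, involve only positivity of the
spectrum or its order of growth. Such information cannot detect strict
pseudoconvexity. Indeed,
\begin{equation}\label{example}
\{|\zeta_1|^4+|\zeta_2|^2+|\zeta_1|^2|\zeta_2-1|^2<1\}
\end{equation}
has a weakly pseudoconvex point, but after a dilation its eigenvalues
have the same leading asymptotics as those of the ball. This domain
also shows that $o$ cannot be replaced by $O$ in \eqref{criterion}
(see Section~\ref{remarks}).

The reason behind Theorem~\ref{main} is that, after an average in time,
every zero of the Levi form lowers the heat trace. Let $\ell$ be the
Levi form, normalized to equal $2$ on the unit sphere, and let $dS$ be
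surface measure. Set
\[
I=\int_{b\Omega}\frac{dS}{|\ell|}\in(0,\infty],\qquad
\Av F(t)=\frac1\pi\int_0^\infty\frac{F(st)}{\sqrt s\,(1+s)}\,ds .
\]

\begin{theorem}\label{defect}
Let $\Omega$ be as in Theorem~\ref{main}. Then $t^2Z(t)\to I/12$ as
$t\to0^+$. If $I<\infty$, then $\ell\ge0$ and the function
$\Delta(t)=I/12-t^2Z(t)$ is bounded on $(0,\infty)$. If in addition
$\ell$ has a zero, then for small $t$
\begin{equation}\label{twosided}
\Av\Delta(t)\asymp\int_{b\Omega}\frac1\ell\sqrt{\frac t{\ell+t}}\,dS
\ \ge\ c\,\sqrt t\,\log\frac1t .
\end{equation}
\end{theorem}

Spectral asymptotics in the strictly pseudoconvex case go back to
M\'etivier~\cite{Met81}, Stanton and Tartakoff~\cite{ST84}, and Beals,
Greiner, and Stanton~\cite{BGS84}. For the degrees in which the Kohn
Laplacian has an infinite dimensional kernel, see \cite{BZ19,BGSUZ20}
in the case of spheres. Nagel and Stein~\cite{NS01} estimated the heat
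kernel on boundaries of finite type in $\C^2$, and Colin de Verdi\`ere,
Hillairet, and Tr\'elat~\cite{CHT22} obtained heat asymptotics for
singular sub-Riemannian Laplacians. The leading term in
Theorem~\ref{defect} is the one these works lead one to expect. The
substance of the theorem is the lower bound in \eqref{twosided}, which
excludes cancellation among the degenerate points. The idea of hearing
a singularity through the sign of its contribution to the heat trace
was used by Lu and Rowlett~\cite{LR16} for corners of plane domains. In
our case the contribution is an expectation over Brownian loops, for
which we have no closed form. We determine its sign with the help of
L\'evy's area formula.

Section~\ref{pre} sets up a rescaling of the kind used in
\cite{Met81,Christ88,Fu08}, together with a uniform version of a
microlocal estimate of Kohn~\cite{Kohn85}. In Section~\ref{kernel} we
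estimate the heat kernel on the diagonal. In Section~\ref{model} we
compute the contribution of a degenerate point and find its sign. The
two theorems are proved in Section~\ref{proof}, and
Section~\ref{remarks} lists consequences and limitations.

\section{Preliminaries}\label{pre}

Write $M=b\Omega$. Choose a smooth orthonormal frame $X,Y,T$ of $TM$
with $Y=JX$. Then $\ell=\langle[X,Y],T\rangle$, where the sign of $T$ is
such that $\ell>0$ at strictly pseudoconvex points. We identify
$\dbar_b$ with the closure of $\Lb=(X+iY)/\sqrt2$ on $L^2(M,dS)$, and put
\[
\square=\Lb^*\Lb,\qquad
D=\begin{pmatrix}0&\Lb^*\\ \Lb&0\end{pmatrix}.
\]
The operator $D$ is self-adjoint, and $\square$ is the upper left entry
of $D^2$. By the polar decomposition, $\square_b$ is unitarily
equivalent to the restriction of $\square$ to $(\ker\square)^\perp$.
For $f\in C_c^\infty(0,\infty)$, let $K^f_t(x)$ be the value at $(x,x)$
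of the kernel of $f(t\square)$. Lemma~\ref{regular} will show that this
kernel is smooth wherever we use it. The letters $c,C$ denote positive
constants that may change from line to line.

For $x\in M$ we use the coordinates
$y\mapsto\exp(y_1X)\exp(y_2Y)\exp(y_3T)x$. In these coordinates
\[
X=\partial_{y_1},\qquad
Y=\alpha\,\partial_{y_1}+\beta(\partial_{y_2}+h\,\partial_{y_3}),
\]
with $\alpha=h=0$ and $\beta=1$ on $\{y_1=0\}$. Computing $[X,Y]$ modulo
$X$ and $Y$ gives $\partial_{y_1}h=e\ell$, where $e$ is a positive
function with $e(0)=1$. The density of $dS$ equals $1$ at $y=0$. We pass
to Lebesgue measure by conjugating with the square root of this
density, which adds a term $a_0$ of order zero to $X+iY$. All these
functions are bounded in $C^\infty$ on a fixed cube, uniformly in $x$.

Given non-zero real numbers $r$ and $\Lambda$, we set
$y=(rz_1,rz_2,r^2\Lambda z_3)$ and write $z'=(z_1,z_2)$. In the variable
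$z$,
\begin{equation}\label{rescaled}
\sqrt2\,r\Lb=\partial_1+i\big(\alpha\,\partial_1
+\beta(\partial_2+H\partial_3)\big)+ra_0,
\qquad H=\int_0^{z_1}b\,dz_1,\quad b=\frac{e\ell}{\Lambda}.
\end{equation}
We call $rD$, written in this variable, the \emph{rescaled operator}.
With respect to $dz$, the kernel of $f(r^2\square)$ at $(0,0)$ is
\begin{equation}\label{jacobian}
r^4|\Lambda|\,K^f_{r^2}(x).
\end{equation}

For a non-zero polynomial $B(z')\ge0$ of degree at most two, define the
\emph{model operators} $\Lb_B$, $\square_B$, $D_B$ on $\R^3$ by
\[
\sqrt2\,\Lb_B=\partial_1+i(\partial_2+H\partial_3),\qquad
H=\int_0^{z_1}B\,dz_1 .
\]
The system $\partial_s-iD_B$ is symmetric hyperbolic. It propagates with
speed at most $1$ in $z'$ and at most $|H(z')|$ in $z_3$. Solutions with
data in $C_c^\infty$ therefore exist for all time and stay in
$C_c^\infty$, and $D_B$ is essentially self-adjoint~\cite{Chernoff73}.
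The Fourier transform in $z_3$ decomposes $\square_B$ into the Pauli
operators
\begin{equation}\label{pauli}
P_\tau=\tfrac12\big(-\partial_1^2-(\partial_2+i\tau H)^2+\tau B\big),
\qquad\tau\in\R .
\end{equation}
Let $\kappa^f(B)$ be the value at $(0,0)$ of the kernel of
$f(\square_B)$. When $B=1$, the non-zero spectrum of $P_\tau$ consists
of the Landau levels $k|\tau|$, $k\ge1$, each of density $|\tau|/2\pi$.
Thus
\begin{equation}\label{heisenberg}
c_f:=\kappa^f(1)=\frac1{4\pi^2}\int_\R|\tau|\sum_{k\ge1}f(k|\tau|)\,d\tau
=\frac1{12}\int_0^\infty\lambda f(\lambda)\,d\lambda ,
\end{equation}
and the half-lines $\tau>0$ and $\tau<0$ contribute equally.

Let $U=(-1,1)^3$ and $U'=\frac12U$. A family of rescaled or model
operators is \emph{admissible} if the following hold on $U$: the
coefficients are bounded in $C^\infty$; $\beta\ge\frac12$ and $b\ge0$;
and the two real vector fields in \eqref{rescaled}, together with their
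commutators of length at most four, span $\R^3$ uniformly.

\begin{lemma}\label{regular}
Let $\mathcal D$ range over an admissible family, and fix a real
$\Phi\in C_c^\infty(\R\setminus\{0\})$. For every bounded operator $R$,
the kernel of $\Phi(\mathcal D)R\,\Phi(\mathcal D)$ is smooth on
$U'\times U'$, with $C^k$-norm at most $C_k\|R\|$. In particular, if $f$
is supported in a fixed compact subset of $(0,\infty)$, the kernel of
$f(\mathcal D^2)$ has $C^k$-norm at most $C_k\sup|f|$ there.
\end{lemma}

\begin{proof}
In this proof $X,Y,\Lb$ denote the operators in the variable $z$.
Sobolev norms on the right of an inequality are taken over a slightly
larger subcube of $U$ than those on the left. We may argue with a
priori estimates, since the pseudodifferential operators below can be
composed with a family of mollifiers that is bounded in order zero.

Let $P$ be a compactly supported pseudodifferential operator of order
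$s$ whose microsupport lies in $\{\xi_3>0\}$. We have
$[X,Y]=\beta b\,\partial_3$ modulo $X$ and $Y$, so integration by parts
gives
\[
\|XPv\|^2+\|YPv\|^2+2\Re(-i\beta b\,\partial_3Pv,Pv)
\le C\big(\|\Lb Pv\|^2+\|Pv\|^2\big).
\]
The operator $P^*(-i\beta b\,\partial_3)P$ has order $2s+1$ and
non-negative principal symbol. By the sharp G\aa rding inequality, the
third term on the left is at least $-C\|v\|_s^2$. H\"ormander's
estimate $\|v\|_\varepsilon\le C(\|Xv\|+\|Yv\|+\|v\|)$ for compactly
supported $v$ \cite{Hor67} holds with $\varepsilon>0$ and $C$ uniform
over the family. Hence
\begin{equation}\label{good}
\|Pv\|_\varepsilon\le C\big(\|\Lb v\|_s+\|v\|_s\big).
\end{equation}
Now let $P$ be of the same kind but of order $s+\varepsilon/2$. Then
\[
\|P\Lb v\|^2=(\Lb^*\Lb v,P^*Pv)+(\Lb v,[P^*P,\Lb]v).
\]
Both $P^*P$ and $[P^*P,\Lb]$ have order $2s+\varepsilon$ and
microsupport in $\{\xi_3>0\}$. We estimate their values on $v$ in
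$H^{-s}$ by \eqref{good}, and obtain
\begin{equation}\label{bad}
\|P\Lb v\|\le C\big(\|\Lb^*\Lb v\|_s+\|\Lb v\|_s+\|v\|_s\big).
\end{equation}
In $\{\xi_3<0\}$ the same two estimates hold with $\Lb$ and $\Lb^*$
interchanged. Both operators are elliptic in a conic neighborhood of
$\{\xi_3=0\}$. So $\Lb v$ is controlled by \eqref{bad} where $\xi_3>0$,
by the analogue of \eqref{good} where $\xi_3<0$, and by ellipticity in
between. The same applies to $\Lb^*v$ with the signs reversed. For
$\C^2$-valued $v$ this gives
\[
\|\mathcal Dv\|_{s+\varepsilon/2}\le
C\big(\|\mathcal D^2v\|_s+\|\mathcal Dv\|_s+\|v\|_s\big).
\]
By iteration, $\|\mathcal D^Nv\|_{H^{N\varepsilon/2}(U')}\le
C_N\sum_{j\le2N}\|\mathcal D^jv\|_{L^2(U)}$. Taking
$v=\mathcal D^{-N}\Phi(\mathcal D)v_0$, we see that $\Phi(\mathcal D)$
maps $L^2$ to $C^k(U')$ with uniformly bounded norm for each $k$. This
bound and its adjoint prove the first assertion. For the second, take
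$R=f(\mathcal D^2)$ and $\Phi(\mu)=1$ on the support of $f(\mu^2)$.
\end{proof}

\section{Estimates of the Heat Kernel}\label{kernel}

Below, $\|f\|$ denotes the $C^N$-norm for a fixed large $N$. We first
compare $M$ with the Heisenberg group. It is essential that the
exponent in the next estimate exceeds $1/2$. The proof uses the wave
group, which was applied to the heat equation for $\square_b$ by
Street~\cite{Street09}.

\begin{proposition}\label{nondeg}
Fix $C_0>0$ and a compact subset of $(0,\infty)$ containing the support
of $f$. There are $c,C>0$ such that, whenever
$|\nabla\ell(x)|^2\le C_0|\ell(x)|$ and $0<t\le c|\ell(x)|$,
\[
\big|\,t^2|\ell(x)|K^f_t(x)-c_f\big|\le
C\|f\|\,\big(t/|\ell(x)|\big)^{3/4}.
\]
\end{proposition}

\begin{proof}
Rescale with $\Lambda=\ell(x)$ and $r=\delta|\Lambda|^{1/2}$, where
$\delta=\pm(t/|\Lambda|)^{1/2}$. Both signs will be used. Let
$\mathcal D_\delta$ be the rescaled operator and let $\mathcal D_0$ be
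the model with $B=1$. Put $w=(\delta z_1,\delta z_2,\delta^2z_3)$, so
that
\[
y=(|\Lambda|^{1/2}w_1,\ |\Lambda|^{1/2}w_2,\ |\Lambda|\Lambda w_3).
\]
By the hypothesis on $\nabla\ell(x)$, the functions $\alpha$, $\beta$,
$a_0$, $b$, and $H/z_1$ of $w$ are bounded in $C^\infty$ on a fixed
ball $\{|w|\le c_1\}$. They do not depend on $\delta$. Since
$b(0)=\beta(0)=1$, we may assume $b,\beta\ge\frac12$ on this ball. Thus
the $\mathcal D_\delta$ with $|\delta|$ small form an admissible family.
By Taylor's formula,
\[
\mathcal D_\delta=\mathcal D_0+\delta\mathcal D'+\delta^2\mathcal R_\delta
\qquad\text{on }\{|w|\le c_1\}.
\]
Here $\mathcal D'$ and $\mathcal R_\delta$ are first order differential
operators. The coefficients of $\mathcal D'$ are polynomials of degree
at most two that are independent of $\delta$ and range over a bounded
set. Those of $\mathcal R_\delta$ are $O((1+|z|)^3)$.

For $v\in C_c^\infty(U';\C^2)$ let
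\[
v_0(s)=e^{is\mathcal D_0}v,\qquad
v_1(s)=i\int_0^se^{i(s-s')\mathcal D_0}\mathcal D'v_0(s')\,ds'.
\]
Both are supported where $|z'|\le C\langle s\rangle$ and
$|z_3|\le C\langle s\rangle^2$, with $\langle s\rangle=1+|s|$. The
fields $\partial_1+z_2\partial_3$, $\partial_2$, $\partial_3$ commute
with $\mathcal D_0$. It follows that
$\|v_0(s)\|_{H^2}+\|v_1(s)\|_{H^1}\le C\langle s\rangle^C\|v\|_{H^2}$.
For $\langle s\rangle\le c/|\delta|$ the supports lie in
$\{|w|\le c_1\}$, and
\[
(\partial_s-i\mathcal D_\delta)(v_0+\delta v_1)
=-i\delta^2\big(\mathcal R_\delta v_0+\mathcal D'v_1
+\delta\mathcal R_\delta v_1\big).
\]
Since $e^{is\mathcal D_\delta}$ is unitary, Duhamel's formula gives
\[
\|e^{is\mathcal D_\delta}v-v_0(s)-\delta v_1(s)\|_{L^2(U)}
\le C\delta^2\langle s\rangle^C\|v\|_{H^2}.
\]
After increasing $C$, this holds trivially for
$\langle s\rangle\ge c/|\delta|$ as well.

Add the estimates for $\delta$ and $-\delta$, so that $v_1$ drops out,
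and integrate against the Fourier transform of $\mu\mapsto f(\mu^2)$.
Let $k_\delta$ be the upper left entry of the kernel of
$f(\mathcal D_\delta^2)$. We find that the operator with kernel
$G=k_\delta+k_{-\delta}-2k_0$ satisfies
\[
|(Gv,v)|\le C\|f\|\,\delta^2\|v\|_{H^2}\|v\|_{L^2},
\qquad v\in C_c^\infty(U').
\]
Take $v=\rho^{-3}\varphi(\cdot/\rho)$, where $\varphi\in C_c^\infty(U')$
is real, has integral $1$, and has vanishing moments of orders $1$ to
$14$. Lemma~\ref{regular} bounds $G$ in $C^{15}$, so
\[
|G(0,0)|\le C\|f\|(\rho^{15}+\delta^2\rho^{-5}).
\]
With $\rho=|\delta|^{1/10}$ the right side is $C\|f\||\delta|^{3/2}$.
Finally, $k_0(0,0)=c_f$, and by \eqref{jacobian} both $k_\delta(0,0)$
and $k_{-\delta}(0,0)$ equal $t^2|\ell(x)|K_t^f(x)$.
\end{proof}

If $0\le f(\lambda)\le e^{-\lambda}$ and $E\subset\{\ell\ne0\}$ is
compact, then $Z(t)\ge\int_EK^f_t\,dS$. Proposition~\ref{nondeg} applies
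uniformly on $E$. Letting $t\to0$ and then enlarging $f$ and $E$, we
obtain
\begin{equation}\label{lower}
\liminf_{t\to0}t^2Z(t)\ge\frac1{12}\int_{\{\ell\ne0\}}\frac{dS}{|\ell|}.
\end{equation}

\begin{lemma}\label{levi}
Suppose that the integral in \eqref{lower} is finite. Then $\ell>0$
almost everywhere, and the Hessian of $\ell$ has rank at least two at
each zero of $\ell$. In particular, the integral in \eqref{lower} always
equals $I$.
\end{lemma}

\begin{proof}
Consider a coordinate ball containing a point where $\ell>0$, and use
polar coordinates about that point. If a ray first meets $\{\ell=0\}$
inside the ball at radius $r_0$, then $0<\ell\le C(r_0-r)$ for $r<r_0$,
and the integral over that ray diverges. So almost no ray meets
$\{\ell=0\}$, and $\ell>0$ almost everywhere in the ball. The boundary
is connected and has a strictly pseudoconvex point. Hence $\ell>0$
almost everywhere on $M$, and $\ell\ge0$.

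Suppose the Hessian has rank at most one at a zero. Choose coordinates
$(y_1,y')\in\R\times\R^2$ centered there, with the $y'$-plane in the
kernel of the Hessian. The cubic Taylor term of $\ell(0,y')$ vanishes
because $\ell\ge0$, and $\partial_{y_1}\ell(0,y')=O(|y'|^2)$. Hence
$\ell\le C(y_1^2+|y'|^4)$. The reciprocal of the right side is not
integrable near $0$, which is a contradiction.
\end{proof}

\emph{In the rest of this section and in Section~\ref{model} we assume
$I<\infty$.} Then $\ell\ge0$, and so $|\nabla\ell|^2\le C\ell$ on $M$.
On the boundary of a smooth bounded pseudoconvex domain in $\C^2$, the
operator $\dbar_b$ has closed range in $L^2$ \cite{BS86,Kohn86}. The
non-zero spectrum of $\square$ is therefore bounded away from $0$.

\begin{lemma}\label{limit}
Let $x_j\to x_0$ and $t_j\to0$, with $\ell(x_j)=O(t_j)$. Rescale at
$x_j$ with $r=\sqrt{t_j}$ and $\Lambda=t_j$. Then a subsequence of the
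functions $b_j$ converges in $C^\infty(\R^3)$ to a polynomial
$B(z')\ge0$ of degree exactly two. Along any such subsequence the
rescaled operators eventually form an admissible family, and
$t_j^3K^f_{t_j}(x_j)\to\kappa^f(B)$ for every
$f\in C_c^\infty(0,\infty)$.
\end{lemma}

\begin{proof}
We have $b_j(z)=t_j^{-1}(e\ell)(\sqrt{t_j}\,z',t_j^2z_3)$. The value and
the gradient of $b_j$ at $0$ are bounded, because
$|\nabla\ell|^2\le C\ell$. Derivatives that involve $z_3$ or have order
at least three tend to $0$ locally uniformly. The Hessian in $z'$ tends
to the Hessian of $\ell$ at $x_0$ restricted to the span of $X$ and $Y$.
This restriction is non-zero, since the Hessian is semidefinite of rank
at least two. This proves the assertions on $B$ and on admissibility.

The coefficients of the rescaled operators $\mathcal D_j$ converge
locally uniformly to those of $D_B$. For $v\in C_c^\infty(U';\C^2)$,
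fixed $s$, and large $j$, Duhamel's formula gives
\[
\|e^{is\mathcal D_j}v-e^{isD_B}v\|_{L^2(U)}\le
\int_{-|s|}^{|s|}\|(\mathcal D_j-D_B)e^{is'D_B}v\|\,ds'\longrightarrow0 .
\]
By Fourier inversion, $f(\mathcal D_j^2)v\to f(D_B^2)v$ in $L^2(U)$. By
Lemma~\ref{regular} and the Arzel\`a--Ascoli theorem, the kernels
converge locally uniformly on $U'\times U'$. Now use \eqref{jacobian}.
\end{proof}

Fix $0\le\chi\in C_c^\infty(1,2)$ with $\int\chi(s)\,ds/s=1$, and put
\[
f_s(\lambda)=e^{-\lambda}\chi(s\lambda),\qquad
K_t=\int_0^\infty K_t^{f_s}\,\frac{ds}s,\qquad
\kappa(B)=\int_0^\infty\kappa^{f_s}(B)\,\frac{ds}s .
\]
The integral $\int f_s(\lambda)\,ds/s$ equals $e^{-\lambda}$ for
$\lambda>0$ and vanishes for $\lambda=0$. By monotone convergence,
$Z(t)=\int_MK_t\,dS$.

\begin{proposition}\label{heat}
For all $s,t>0$ we have, on $M$,
\begin{gather}
0\le t^2K_t^{f_s}\le\frac{C\min(s,s^{-2})}{\ell+t},\qquad
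0\le t^2K_t\le\frac C{\ell+t},\label{size}\\
\Big|\frac1{12\ell}-t^2K_t\Big|\le
\frac C\ell\Big(1+\frac\ell t\Big)^{-3/4}\quad\text{where }\ell>0 .
\label{error}
\end{gather}
In the situation of Lemma~\ref{limit},
$t_j^3K_{t_j}(x_j)\to\kappa(B)$.
\end{proposition}

\begin{proof}
We claim that for $f$ supported in $[1,2]$ and all $t>0$,
\begin{equation}\label{dyadic}
|t^2K^f_t|\le\frac{C\|f\|}{\ell+t},\qquad
\Big|\frac{c_f}\ell-t^2K_t^f\Big|\le
\frac{C\|f\|}\ell\Big(1+\frac\ell t\Big)^{-3/4}.
\end{equation}
For $t\le c\ell(x)$ this is Proposition~\ref{nondeg}. For $t>c\ell(x)$
the second inequality follows from the first, so it suffices to prove
$|t^3K_t^f|\le C\|f\|$. By Lemma~\ref{limit} there is $t_*>0$ such that
the rescalings with $r^2=\Lambda=t$ and $c\ell(x)<t\le t_*$ form an
admissible family. Lemma~\ref{regular} and \eqref{jacobian} give the
bound in this range. For large $t$ we have $f(t\square)=0$ by the
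spectral gap. On the remaining compact interval of values of $t$, apply
Lemma~\ref{regular} at the scale $t_*$ to the function
$f(t\,\cdot/t_*)$. This proves \eqref{dyadic}.

Now $K_t^{f_s}=K_{st}^{\tilde f_s}$, where
$\tilde f_s(\lambda)=e^{-\lambda/s}\chi(\lambda)$ satisfies
$\|\tilde f_s\|\le C\min(1,s^4)$ and $c_{\tilde f_s}=s^2c_{f_s}$. The
first inequality in \eqref{dyadic} gives \eqref{size}. The second gives
\[
\Big|\frac{c_{f_s}}\ell-t^2K_t^{f_s}\Big|\le
\frac{C\min(s^2,s^{-5/4})}\ell\Big(1+\frac\ell t\Big)^{-3/4}.
\]
Since $\int c_{f_s}\,ds/s=1/12$, integration in $s$ yields
\eqref{error}. The last assertion follows from \eqref{size} and
dominated convergence.
\end{proof}

\section{The Contribution of a Degenerate Point}\label{model}

Let $x_0$ be a zero of $\ell$. By Lemma~\ref{levi} and the Morse lemma
with a parameter, there are coordinates $(p,\sigma)\in\R^2\times\R$
centered at $x_0$ in which
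\[
\ell=|p|^2+g(\sigma),\qquad g(0)=0,\qquad g>0\ \text{almost everywhere}.
\]
If the Hessian has rank two, then $g''(0)=0$. If it has rank three, we
take $g=\sigma^2$ and rotate the coordinates so that
$X\sigma=Y\sigma=0$ at $x_0$. In both cases the Hessian of $g(\sigma)$
at $x_0$ vanishes on the span of $X$ and $Y$. Define a non-zero linear
map $A\colon\R^2\to\R^2$ by $Az'=dp_{x_0}(z_1X+z_2Y)$.

Suppose that $x\to x_0$ and $t\to0$ in such a way that
$p(x)/\sqrt t\to\eta$ and $g(\sigma(x))/t\to u$. Every
$(\eta,u)\in\R^2\times[0,\infty)$ arises like this. Rescale as in
Lemma~\ref{limit}. Then $|p|^2/t$ tends to $|\eta+Az'|^2$. Any limit of
$g(\sigma)/t$ is a non-negative polynomial of degree at most one, and so
is the constant $u$. Therefore $b$ tends to
\[
B_{\eta,u}(z')=|\eta+Az'|^2+u,
\]
and $t^3K_t(x)$ tends to $\kappa(\eta,u):=\kappa(B_{\eta,u})$. A diagonal
argument shows that $\kappa(\eta,u)$ is continuous.

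Write $\varrho=|\eta|^2+u$. Passing to the limit in
Proposition~\ref{heat}, we get
\begin{equation}\label{modelbounds}
\kappa^{f_s}(B_{\eta,u})\le\frac{C\min(s,s^{-2})}{1+\varrho},\qquad
\Big|\frac1{12\varrho}-\kappa(\eta,u)\Big|\le
\frac C{\varrho(1+\varrho)^{3/4}} .
\end{equation}
Hence $t^3K_t-\kappa(p/\sqrt t,g/t)$ is $O((1+\ell/t)^{-7/4})$. It also
tends to $0$ as $(x,t)\to(x_0,0)$ with $\ell/t$ bounded. So for each
$\epsilon>0$ there are a neighborhood $W$ of $x_0$ and $t_1>0$ such that
\begin{equation}\label{approx}
\big|t^3K_t-\kappa(p/\sqrt t,\,g/t)\big|\le\epsilon\,(1+\ell/t)^{-5/3}
\qquad\text{on }W\text{ for }t<t_1 .
\end{equation}
The quantity we need is
\[
\mathfrak a(u)=\int_{\R^2}\Big(\frac1{12\varrho}-\kappa(\eta,u)\Big)d\eta,
\qquad u>0 .
\]
By \eqref{modelbounds}, the integral converges absolutely and
$|\mathfrak a(u)|\le C\log(2+1/u)$.

Let $\gamma=(\gamma_1,\gamma_2)$ be a standard planar Brownian bridge on
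$[0,1]$ from $0$ to $0$. For a polynomial $F$ on $\R^2$ define
\[
\nu(F)=\int_0^1F(\gamma(s))\,ds-2i\oint_\gamma\theta_F,
\qquad d\theta_F=F\,dz_1\wedge dz_2 .
\]
The line integral is taken in the sense of Stratonovich, so it does not
depend on the choice of the polynomial one-form $\theta_F$. Put
\[
m=\nu(1)=1-i\xi,\qquad
V=\nu(|Az'|^2)-\frac1m\sum_{k=1}^2\nu\big((Az')_k\big)^2 .
\]
Thus $\xi$ is twice the signed area of the loop.

The law of $\gamma$ is invariant under rotations. In computing
expectations involving $m$ and $V$, we may therefore assume that $A^TA$
is diagonal, with entries $q_1,q_2\ge0$. Then $V=q_1V_1+q_2V_2$, where
the variables $V_k=\nu(z_k^2)-\nu(z_k)^2/m$ have the same law. The
expression for $V_1$ is unchanged when a constant is subtracted from
$z_1$. With $\omega=\gamma_1-\int_0^1\gamma_1\,ds$ we thus have
\begin{equation}\label{V}
\xi=2\int_0^1\omega\,d\gamma_2,\qquad
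V_1=\int_0^1\omega^2ds-\frac{2i}3\int_0^1\omega^3d\gamma_2
+\frac1m\Big(\int_0^1\omega^2d\gamma_2\Big)^2 .
\end{equation}
Since $\Re(1/m)>0$, it follows that $\Re V_1\ge\int_0^1\omega^2ds$. So
$m$ and $V$ lie in the open right half-plane almost surely. All
logarithms and powers below are principal values.

\begin{lemma}\label{formula}
For $u>0$,
$\displaystyle\ \mathfrak a(u)=\frac1\pi\,
\E\Big[\frac1m\log\Big(1+\frac V{mu}\Big)\Big]$.
\end{lemma}

\begin{proof}
Fix $u$, and write $\Lb$ for the model operator with $B=B_{\eta,u}$. Let
$\Pi_\pm$ be the projections onto $\pm\tau>0$. They split $\kappa^f$ as
$\kappa^f_++\kappa^f_-$ and $\kappa$ as $\kappa_++\kappa_-$. The kernels
involved are smooth by Lemma~\ref{regular}, and they depend continuously
on $\eta$ by the argument of Lemma~\ref{limit}.

We first show that $\kappa_-$ may be replaced by $\kappa_+$. Take
$f=f_s$. Complex conjugation interchanges $\Pi_+$ with $\Pi_-$ and $\Lb$
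with $-\Lb^*$. Hence $\kappa_-^f$ is the value at $(0,0)$ of the kernel
of $\Pi_+f(\Lb\Lb^*)$. Let $G=\Pi_+\Lb^*f^\flat(\Lb\Lb^*)$, where
$f^\flat(\lambda)=f(\lambda)/\lambda$. Then
\[
\Lb G-G\Lb=\Pi_+f(\Lb\Lb^*)-\Pi_+f(\Lb^*\Lb).
\]
Since $\Lb$ is a divergence free vector field, the kernel of the left
side on the diagonal is $\Lb$ applied to the function $G(z,z)$. A
translation by $z$, combined with a polynomial shear in the third
variable, carries the model with parameter $\eta+Az'$ to the model with
parameter $\eta$. It preserves $\partial_3$ and Lebesgue measure. So
$G(z,z)=j(\eta+Az')$, where $j(\eta)$ denotes $G(0,0)$. It follows that
\[
\kappa_-^f-\kappa_+^f=\tfrac1{\sqrt2}
\big(\partial_{Ae_1}+i\,\partial_{Ae_2}\big)j ,
\]
with directional derivatives in $\eta$. On the support of $f_s$ we have
$\lambda^{-1/2}\le\sqrt s$. The Cauchy--Schwarz inequality and
\eqref{modelbounds} therefore give
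$|j|\le\sqrt s\,\kappa^{f_s}\le C\min(s,s^{-3/2})/\varrho$. Let
$\varphi\in C_c^\infty(\R^2)$ equal $1$ near $0$. Integrating by parts
in $\eta$ and then integrating with respect to $ds/s$, we get
$\int\varphi(\eta/R)(\kappa_--\kappa_+)\,d\eta=O(1/R)$. Thus
\begin{equation}\label{plus}
\mathfrak a(u)=\lim_{R\to\infty}\int\varphi(\eta/R)
\Big(\frac1{12\varrho}-2\kappa_+\Big)d\eta .
\end{equation}

For $\tau>0$ the potential in \eqref{pauli} is at least $\tau u/2$. By
the Feynman--Kac--It\^o formula \cite[Section~15]{Simon79}, the kernel
of $e^{-P_\tau}$ is bounded by $(2\pi)^{-1}e^{-\tau u/2}$, and its value
at $(0,0)$ is $(2\pi)^{-1}\E\,e^{-\tau\nu(B)/2}$. Integration with
respect to $d\tau/2\pi$ gives
\[
\kappa_+=\frac1{2\pi^2}\int_0^\infty\E\,e^{-\tau\nu(B)}\,d\tau .
\]
For the constant polynomial $\varrho$, the same expression equals
$1/(24\varrho)$ by \eqref{heisenberg}. Therefore
\begin{equation}\label{difference}
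\frac1{12\varrho}-2\kappa_+=\frac1{\pi^2}\,\E\int_0^\infty
\big(e^{-\tau w_0}-e^{-\tau w_1}\big)d\tau,
\qquad w_0=m\varrho,\quad w_1=\nu(B_{\eta,u}).
\end{equation}
We have $|w_1-w_0|\le(1+|\eta|)\,\Xi$ for an integrable random variable
$\Xi$. Jensen's inequality gives $\Re w_1\ge|\eta+\eta_0|^2+u$, where
$\eta_0=A\int_0^1\gamma\,ds$. Hence
\[
\int_0^\infty|e^{-\tau w_0}-e^{-\tau w_1}|\,d\tau
\le\frac{|w_1-w_0|}{\Re w_0\,\Re w_1}
\le\frac{(1+|\eta|)\,\Xi}{(|\eta|^2+u)(|\eta+\eta_0|^2+u)} .
\]
By H\"older's inequality with exponents $3$ and $3/2$, the integral of
the right side in $\eta$ is at most $C_u\Xi$. So we may remove the
cut-off in \eqref{plus} and integrate \eqref{difference} in $\eta$
first. Completing the square, we have
\[
\int e^{-\tau w_0}d\eta=\frac\pi{\tau m}e^{-\tau mu},\qquad
\int e^{-\tau w_1}d\eta=\frac\pi{\tau m}e^{-\tau(mu+V)} .
\]
Frullani's integral in $\tau$ now gives the formula.
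\end{proof}

The random variable in Lemma~\ref{formula} is complex, and its real part
need not be positive. The average $\Av$ helps because it halves the
argument of $V/m$:
\begin{equation}\label{halving}
\frac1\pi\int_0^\infty\frac{\log(1+sw)}{\sqrt s\,(1+s)}\,ds
=2\log(1+\sqrt w),\qquad w\in\C\setminus(-\infty,0].
\end{equation}
This is a standard integral for $w>0$, and it extends by analytic
continuation. The next lemma is the central point of the proof.

\begin{lemma}\label{sign}
There is $c>0$, depending only on $A$, such that for all $r\ge0$,
\[
\Re\E\Big[\frac1m\log\Big(1+r\sqrt{V/m}\Big)\Big]\ge c\log(1+r).
\]
\end{lemma}

\begin{proof}
Rescaling $r$, we may assume $q_1+q_2=1$. The derivative in $r$ of the
expression in brackets is
\[
F=\frac1{rm+w},\qquad w=m^{3/2}V^{-1/2}.
\]
Since $\Re(w/m)>0$, we have $|rm+w|\ge|w|$, and so $|F|\le|V|^{1/2}$. It
suffices to prove that
\begin{equation}\label{target}
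\E\Re F\ge\frac{0.01}{r+4},\qquad r>0 .
\end{equation}

\emph{Moments.} By L\'evy's formula~\cite{Levy51},
$\E\,e^{is\xi}=s/\sinh s$. Thus $\xi$ has density
$\frac\pi4\sech^2(\pi\xi/2)$, and
\begin{equation}\label{tail}
\mathbb P(3\xi^2\ge1)=1-\tanh\frac\pi{2\sqrt3}<0.281 .
\end{equation}
Using $\sech^2x\ge1-x^2$, we also find
\begin{equation}\label{bulk}
\E\sqrt{(1-3\xi^2)_+}\ \ge\ \frac\pi{2\sqrt3}\int_0^1\sqrt{1-x^2}\,
\Big(1-\frac{\pi^2x^2}{12}\Big)dx
=\frac{\pi^2}{8\sqrt3}\Big(1-\frac{\pi^2}{48}\Big)>\sqrt{0.32}.
\end{equation}
Each $\omega(s)$ is a centered Gaussian of variance $1/12$. Given
$\gamma_1$, the integral $\int\omega^kd\gamma_2$ is a centered Gaussian
of variance $\int\omega^{2k}-(\int\omega^k)^2$. Hence \eqref{V} gives
\begin{equation}\label{moment}
\E|V|\le\E|V_1|\le\frac1{12}+\frac23\Big(\frac{15}{12^3}\Big)^{1/2}
+\frac3{12^2}<\frac16 .
\end{equation}
Given $\gamma_1$, the variance of $\xi$ is $4\int\omega^2$. Evaluating
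the density of $\xi$ at $0$ shows that
$\E(8\pi\int\omega^2)^{-1/2}=\pi/4$. By convexity of $x^{-1/2}$,
\begin{equation}\label{inverse}
\E(\Re V)^{-1/2}\le\E\Big(\int_0^1\omega^2ds\Big)^{-1/2}
=\frac{\pi^{3/2}}{\sqrt2}<4 .
\end{equation}

\emph{Loops of small area.} Suppose $3\xi^2<1$, that is,
$|\arg m|<\pi/6$. Write $m^{-3/2}=a_1+ia_2$ and $V^{1/2}=b_1+ib_2$. Then
$a_1>|a_2|$ and $b_1>|b_2|$, so
\[
\Re\frac1w=a_1b_1-a_2b_2\ge\sqrt{(a_1^2-a_2^2)(b_1^2-b_2^2)}
=\sqrt{\Re(m^{-3})\,\Re V}.
\]
Now $\Re(m^{-3})=(1-3\xi^2)(1+\xi^2)^{-3}\ge(1-3\xi^2)^2$ and
$\Re(1/m)\ge1-3\xi^2$. Thus
\[
\Re\frac1w\ge\frac{1-3\xi^2}{(\Re V)^{-1/2}},\qquad
\Re\frac1{rm}\ge\frac{1-3\xi^2}r .
\]
For $d>0$, a number $\zeta\ne0$ satisfies $\Re(1/\zeta)\ge1/d$ exactly
when it lies in the closed disc with diameter $[0,d]$. When two such
discs are added, their diameters add. Therefore
\[
\Re F\ge\frac{1-3\xi^2}{r+(\Re V)^{-1/2}} .
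\]
By the Cauchy--Schwarz inequality, \eqref{bulk}, and \eqref{inverse},
\begin{equation}\label{positive}
\E\big[\Re F;\ 3\xi^2<1\big]\ge\frac{0.32}{r+4}.
\end{equation}

\emph{Loops of large area.} Suppose $3\xi^2\ge1$, and put
$\vartheta=|\arg m|\in[\pi/6,\pi/2)$. Then
$|\arg w|\le\frac32\vartheta+\frac\pi4<\pi$. So $-\Re w\le S|w|$, where
$S=\sin(\frac32\vartheta-\frac\pi4)\in[0,1]$. Since $\Re(rm)=r$ and
$|rm+w|\ge|w|$,
\[
-\Re F\le\frac{(S|w|-r)_+}{|w|^2}\le\min\Big(\frac S{|w|},\frac1{4r}\Big).
\]
Here $S/|w|=S\,(\cos\vartheta)^{3/2}|V|^{1/2}$. The function
$S\,(\cos\vartheta)^{3/2}$ attains its maximum at $\vartheta=3\pi/10$,
where it equals $(\cos\frac{3\pi}{10})^{5/2}<0.265$. By \eqref{tail},
\eqref{moment}, and the Cauchy--Schwarz inequality,
\begin{equation}\label{negative}
\E\big[-\Re F;\ 3\xi^2\ge1\big]\le
\min\Big(0.265\sqrt{\frac{0.281}6},\ \frac{0.281}{4r}\Big)
\le\frac{0.31}{r+4}.
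\end{equation}
For the last inequality, use the first entry (which is less than
$0.058$) when $r\le5/4$, and the second when $r\ge5/4$. Subtracting
\eqref{negative} from \eqref{positive} proves \eqref{target}.
\end{proof}

We have $|\log(1+sV/mu)|\le\pi+\log|m|+\log(1+s|V|/u)$, so Fubini's
theorem allows us to combine Lemma~\ref{formula} with \eqref{halving}.
Since $\mathfrak a$ is real, Lemma~\ref{sign} then gives
\begin{equation}\label{averaged}
\frac1\pi\int_0^\infty\frac{\mathfrak a(u/s)}{\sqrt s\,(1+s)}\,ds
\ge c\log(1+u^{-1/2}),\qquad u>0,
\end{equation}
with $c>0$ depending only on $A$.

\section{Proof of the Main Theorems}\label{proof}

Call a function $R$ on $(0,\infty)$ \emph{negligible} if
$|R(t)|\le C\log(2+t)$ and $R(t)=o(\sqrt t)$ as $t\to0$. For such a
function,
\begin{equation}\label{negligible}
\Av R(t)=\frac{\sqrt t}\pi\int_0^\infty\frac{R(s)}{\sqrt s\,(s+t)}\,ds
=o\Big(\sqrt t\log\frac1t\Big),\qquad t\to0 .
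\end{equation}

\begin{proof}[Proof of Theorem~\ref{defect}]
If $I=\infty$, then $t^2Z(t)\to\infty$ by \eqref{lower} and
Lemma~\ref{levi}. Assume $I<\infty$, so that $\ell\ge0$. For a smooth
function $\psi\ge0$ on $M$, put
\[
\Delta_\psi(t)=\int_M\psi\Big(\frac1{12\ell}-t^2K_t\Big)dS,\qquad
\Theta_\psi(t)=\int_M\frac\psi\ell\sqrt{\frac t{\ell+t}}\,dS .
\]
Then $\Delta=\Delta_1$. By \eqref{error} and dominated convergence, each
$\Delta_\psi$ is bounded and tends to $0$ with $t$. This proves the
assertions that precede \eqref{twosided}.

For fixed $q>1/2$ and all $u>0$,
\begin{equation}\label{elementary}
\int_0^\infty\frac{(1+u/s)^{-q}}{\sqrt s\,(1+s)}\,ds\le C_q(1+u)^{-1/2}
\le C_q'\log(1+u^{-1/2}).
\end{equation}
With $q=3/4$, this and \eqref{error} give $\Av\Delta\le C\Theta_1$. If
$\ell(x_0)=0$, then $\ell\le C\operatorname{dist}(\cdot,x_0)^2$. Since
$M$ has dimension three, it follows that
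\begin{equation}\label{log}
\Theta_1(t)\ge c\sqrt t\int_{\sqrt t}^{c}\frac{dr}r
\ge c\sqrt t\log\frac1t\qquad\text{for small }t .
\end{equation}

It remains to bound $\Av\Delta$ from below. We claim that every
$x_0\in M$ has a neighborhood $W$ such that, for each
$0\le\psi\in C_c^\infty(W)$, there is $c>0$ with
\begin{equation}\label{local}
\Av\Delta_\psi(t)\ge c\,\Theta_\psi(t)-o\Big(\sqrt t\log\frac1t\Big).
\end{equation}
Summing \eqref{local} over a finite partition of unity, and using
\eqref{log} to absorb the error, then gives \eqref{twosided}.

If $\ell(x_0)>0$, take $W=\{\ell>0\}$. Then $\Delta_\psi$ is negligible
by \eqref{error}, and $\Theta_\psi=O(\sqrt t)$. So \eqref{local} holds.

Now let $\ell(x_0)=0$. We use the notation of Section~\ref{model}. For
$0<\epsilon<1$ put
\begin{gather*}
h(\eta,u)=\frac1{12\varrho}-\kappa(\eta,u)-\epsilon(1+\varrho)^{-5/3},\\
\mathfrak a_\epsilon(u)=\int_{\R^2}h(\eta,u)\,d\eta
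=\mathfrak a(u)-\frac{3\pi}2\,\epsilon\,(1+u)^{-2/3}.
\end{gather*}
By \eqref{elementary} with $q=2/3$, we can fix $\epsilon$ so small that
\eqref{averaged} holds for $\mathfrak a_\epsilon$, with a smaller $c$.
Choose $W$ and $t_1$ as in \eqref{approx}, with $W$ a relatively compact
product of a disc and an interval $J$ in the coordinates $(p,\sigma)$.
Write $\psi\,dS=\psi_1(p,\sigma)\,dp\,d\sigma$, and extend $\psi_1$ by
zero. For $t<t_1$, \eqref{approx} and the substitution $p=\sqrt t\,\eta$
give
\[
\Delta_\psi(t)\ge\int_J\int_{\R^2}\psi_1(\sqrt t\,\eta,\sigma)\,
h\big(\eta,g(\sigma)/t\big)\,d\eta\,d\sigma .
\]
By \eqref{modelbounds}, $|h|\le C\varrho^{-1}(1+\varrho)^{-2/3}$, and so
$\int|\eta||h|\,d\eta\le C(1+u)^{-1/6}$. Replacing
$\psi_1(\sqrt t\,\eta,\sigma)$ by $\psi_1(0,\sigma)$ therefore changes
the integral by at most
\[
C\sqrt t\int_J\big(1+g(\sigma)/t\big)^{-1/6}d\sigma .
\]
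This is $o(\sqrt t)$, because $g>0$ almost everywhere. Also $\log g$ is
integrable on $J$, because $1/\ell$ is integrable on $W$. Hence
$\int_J|\mathfrak a_\epsilon(g/t)|\,d\sigma\le C\log(2+t)$ for all $t$.
It follows that for all $t>0$,
\[
\Delta_\psi(t)\ge\int_J\psi_1(0,\sigma)\,
\mathfrak a_\epsilon\big(g(\sigma)/t\big)\,d\sigma-R(t),
\]
with $R$ negligible. Applying $\Av$, and using \eqref{averaged} and
\eqref{negligible}, we get
\begin{equation}\label{almost}
\Av\Delta_\psi(t)\ge c\int_J\psi_1(0,\sigma)
\log\big(1+\sqrt{t/g(\sigma)}\big)\,d\sigma-o\Big(\sqrt t\log\frac1t\Big).
\end{equation}
On the other hand, $\psi_1(p,\sigma)\le\psi_1(0,\sigma)+C\sqrt\ell$ on
$W$, and
\[
\int_{\R^2}\frac1{|p|^2+g}\sqrt{\frac t{|p|^2+g+t}}\,dp
=2\pi\arsinh\sqrt{t/g}\le4\pi\log\big(1+\sqrt{t/g}\big).
\]
So $\Theta_\psi(t)$ is at most $4\pi$ times the integral in
\eqref{almost}, plus $CI\sqrt t$. This proves \eqref{local}.
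\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $\Omega$ is strictly pseudoconvex, then $I<\infty$, and \eqref{error}
gives $\Delta(t)=O(t^{3/4})$. This implies \eqref{criterion}.

Conversely, assume \eqref{criterion}. By Theorem~\ref{defect}, we have
$I=12a<\infty$ and $\ell\ge0$, and $\Delta$ is bounded. By
\eqref{criterion}, $\Delta(t)=o(\sqrt t)$. Thus $\Delta$ is negligible,
and $\Av\Delta(t)=o(\sqrt t\log(1/t))$. If $\ell$ had a zero, this would
contradict \eqref{twosided}. Hence $\ell>0$ on $b\Omega$.
\end{proof}

\section{Further Remarks}\label{remarks}

(1) Suppose that $\ell\ge0$ and that its zeros $x_1,\dots,x_k$ are
non-degenerate critical points. Near each of them, substitute
$(p,\sigma)=\sqrt t\,(\eta,s)$. By \eqref{error} and dominated
convergence,
\[
Z(t)=\frac I{12}\,t^{-2}-\Big(\sum_{j=1}^kd_j\Big)t^{-3/2}+o(t^{-3/2}),
\]
where
\[
d_j=\mu_j\int_\R\mathfrak a(s^2)\,ds=2\mu_j\,\E\big[m^{-3/2}V^{1/2}\big].
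\]
Here $\mu_j$ is the density of $dS$ at $x_j$ in the coordinates
$(p,\sigma)$, and $\mathfrak a$ and $V$ are formed at $x_j$. Letting
$r\to0$ in \eqref{target} shows that each $d_j$ is positive.

The domain \eqref{example} is of this kind. It is $\{|F|^2<1\}$ with
$F=(\zeta_1^2,\zeta_2,\zeta_1(\zeta_2-1))$, and $F$ is an immersion
except at $(0,1)$. Near that point the Levi form is comparable to
$|\zeta_1|^2+|\zeta_2-1|^2$. Dilating a domain by a factor $R$
multiplies $I$ by $R^4$. By Karamata's theorem, a suitable dilate of
\eqref{example} has the same leading eigenvalue asymptotics as the unit
ball.

(2) For every $q\ge1$, the heat trace determines whether
$1/\ell\in L^q(b\Omega)$. For $q=1$ this is read from the leading term.
For $q\ge3/2$ the condition is equivalent to strict pseudoconvexity. For
$1<q<3/2$, if $I<\infty$ and $\ell$ has a zero, then by \eqref{twosided}
the condition is equivalent to the integrability of
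$t^{-q}\Av\Delta(t)$ near $t=0$.

(3) Exact isospectrality is not needed in Theorem~\ref{main}. Suppose
that two domains as in that theorem have discrete spectra
$\{\lambda_j\}$ and $\{\lambda_j'\}$, that the first is strictly
pseudoconvex, and that $\lambda_j'=\lambda_j+o(\sqrt{\lambda_j})$. Their
heat traces then differ by $o(t^{-3/2})$, so the second domain is
strictly pseudoconvex.

(4) The Euclidean metric entered only through the frame $X,Y,T$. The
proofs apply without change to the Kohn Laplacian of any smooth
Hermitian metric defined near $b\Omega$. Connectedness of the boundary
is necessary: a spherical shell satisfies \eqref{criterion}.

(5) We have not proved an analogue of Theorem~\ref{main} for $n\ge3$, or
for the $\dbar$-Neumann Laplacian. The dimension is used in
Lemma~\ref{levi}, which leaves only quadratic models, and in
\eqref{log}, which makes every zero of the Levi form visible at order
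$t^{-3/2}$.

\end{document}
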